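\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sset}{sSet}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Gra}{Gra}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
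\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Bousfield localisations for proper classes]{Bousfield localisations along Quillen bifunctors for proper classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\C\times\D\to\E$ be a left Quillen bifunctor, where the category underlying $\E$ is locally presentable, and let $\calS$ and $\K$ be arbitrary classes of morphisms and of objects in $\C$. Assuming the weak Vop\v{e}nka principle, we prove that the localised model structure $L_\calS\E$ exists if $\E$ is left proper, and that the colocalised model structure $C_\K\E$ exists if $\E$ is right proper. Both have functorial factorisations, and none of the three model categories has to be cofibrantly generated. Conversely, either statement implies the weak Vop\v{e}nka principle, already for pointed simplicial sets. This extends a theorem of Guti\'errez and Roitzheim and answers a question of Casacuberta and Guti\'errez. The main step is to show that the principle is equivalent to a functorial small object argument for all classes of morphisms in locally presentable categories.
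\end{abstract}

\maketitle

\section*{Introduction}

A left Quillen bifunctor $\otimes\colon\C\times\D\to\E$ makes the homotopy theory of $\C$ act on that of $\E$, and one would like every localisation of $\C$ to induce a localisation of~$\E$. Many natural localisations, such as those at cohomology theories, are specified by a proper class of maps, to which the small object argument does not apply.

In \cite{GR}, Guti\'errez and Roitzheim dealt with sets. For combinatorial model categories satisfying the appropriate properness condition, they associated a model structure $L_\calS\E$ to a set $\calS$ of morphisms of $\C$, and a model structure $C_\K\E$ to a set $\K$ of objects of $\C$, and described both through the right adjoints of $\otimes$. Barwick's enriched localisations \cite{Bar10} are special cases. For sets of maps, properness and cofibrant generation have since been relaxed, at the price of working with semi-model or weak model structures \cite{BaWh,Hen}.

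Proper classes have been handled with large cardinals. Under Vop\v{e}nka's principle (VP), localisations and colocalisations of combinatorial model categories at classes reduce to the case of sets \cite{CSS,RT,CC,Cho}. For localisations of spaces this reduction is equivalent to VP \cite{Prz10}. Wilson showed that the weak Vop\v{e}nka principle (WVP) is strictly weaker than VP, and weaker even than a supercompact cardinal \cite{Wil20,Wil22}. Casacuberta and Guti\'errez \cite{CG} then proved that WVP is equivalent to the existence of arbitrary localisations in the homotopy category of spaces, or in presentable $\infty$-categories; see also Lo Monaco \cite{LM}. They asked whether WVP is enough for left Bousfield localisations of left proper combinatorial model categories. Their partial answer gives a right semi-model structure, with possibly non-functorial factorisations, when all objects are cofibrant.

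In this paper we answer their question affirmatively, together with its dual and without cofibrant generation. Take a Quillen adjunction of two variables
$$
\otimes\colon\C\times\D\to\E,\qquad \Hom_r\colon\D^{op}\times\E\to\C,\qquad \Hom_l\colon\C^{op}\times\E\to\D,
$$
in which $\C$ and $\D$ are arbitrary model categories and the underlying category of $\E$ is locally presentable, and assume WVP. If $\E$ is left proper, then for every \emph{class} $\calS$ of morphisms of $\C$ there is a model structure $L_\calS\E$ with functorial factorisations. It has the cofibrations of $\E$, and its fibrant objects are the fibrant $Z$ for which
$$
f^*\colon\Hom_l(B,Z)\longrightarrow\Hom_l(A,Z)
$$
is a weak equivalence for all $f\colon A\to B$ in $\calS$. Dually, if $\E$ is right proper, then $C_\K\E$ exists for every class $\K$ of objects of $\C$. This is Theorem~\ref{thm:main}.

The set-theoretical hypothesis is optimal, since each half of the theorem implies WVP (Corollary~\ref{cor:equiv}). For localisations this converse is known from \cite{CG}. For colocalisations it is, to our knowledge, new.

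Since a class need not be replaceable by a set, we need another source of factorisations. We show that under WVP every class of morphisms in a locally presentable category both generates and cogenerates a functorial weak factorisation system (Theorem~\ref{thm:wfs}). The factorisations come from inverse towers, which are split by an elementary embedding. They are made functorial by an induction over the arrow category.

One further application concerns cohomological localisations of simplicial sets. These were obtained from supercompact cardinals in \cite{BCMR}, and in \cite{CG} from WVP and then from a weaker hypothesis by way of \cite{BaWi}. We construct the model structures from a proper class of cardinals $\kappa$ that are $(\kappa+2)$-strong, which has lower consistency strength than a single strong cardinal.

\bigskip
Section 1 collects the background on locally presentable categories and large cardinals. Section 2 contains the factorisation theorem. In Section 3 we construct the localised and colocalised model structures, prove that WVP is necessary and give examples. Cohomological localisations are the subject of Section 4.

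\section{Review of locally presentable categories and large cardinals}

We work in G\"odel--Bernays set theory with global choice, a conservative extension of ZFC. All our recursions along the ordinals take sets as values. Categories are locally small. Model categories are complete and cocomplete and have functorial factorisations, as in \cite{Hir03}. We call a model category \emph{locally presentable} if its underlying category is.

\subsection{Locally presentable categories}\label{sec:lp}
We need the following facts about a locally presentable category $\E$. It is equivalent to a full reflective subcategory of $\Set^\B$ for a small category $\B$ \cite[1.46]{AR}. The categories $X\downarrow\E$, and $\E^J$ for $J$ small, are locally presentable \cite[1.54, 1.57]{AR}. Each object of $\E$ has only a set of quotients, and each morphism is a strong epimorphism followed by a monomorphism \cite[1.58, 1.61]{AR}. Finally, $\E$ embeds fully into the category $\Gra$ of graphs, that is, of sets with a binary relation \cite[2.65]{AR}.

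\subsection{Lifting pairs}
For a class $\M$ of morphisms, ${}^\pitchfork\M$ and $\M^\pitchfork$ denote the classes of morphisms with the left and the right lifting property with respect to $\M$. A \emph{lifting pair} $(\calL,\R)$ consists of classes with $\calL={}^\pitchfork\R$ and $\R=\calL^\pitchfork$. It is a \emph{weak factorisation system} if every morphism can be written as $pi$ with $i\in\calL$ and $p\in\R$, and it is \emph{functorial} if this can be done functorially on the arrow category.

A \emph{left class} is a class of the form $\calL={}^\pitchfork\M$; then $(\calL,\calL^\pitchfork)$ is a lifting pair. The isomorphisms form a left class. Intersections of left classes, and preimages of left classes under left adjoints, are left classes.

A \emph{tower} $Z$ is a diagram of morphisms $p_{\beta,\alpha}\colon Z_\beta\to Z_\alpha$ for $\alpha\le\beta$, indexed by an initial segment of the class $\Ord$ of ordinals. We write $Z[\alpha]$ for its restriction to the ordinals $\le\alpha$. The tower is \emph{continuous} if $Z_\delta=\lim_{\alpha<\delta}Z_\alpha$ for every limit ordinal $\delta$. In a lifting pair, $\calL$ is closed under coproducts, pushouts and transfinite composites. Dually, $\R$ is closed under products and pullbacks, and if all the maps $p_{\alpha+1,\alpha}$ of a continuous tower lie in $\R$, then so do all the $p_{\beta,\alpha}$.

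\subsection{The weak Vop\v{e}nka principle}
Vop\v{e}nka's principle says that there is no full embedding $\Ord\to\Gra$. The weak Vop\v{e}nka principle says that there is no full embedding $\Ord^{op}\to\Gra$, and it follows from VP \cite[Lemmas 1 and 2]{ART}.

Below, $j\colon V\to M$ always denotes an elementary embedding of the universe into a transitive class. Its critical point $\kappa$ is the least ordinal it moves. This is an inaccessible cardinal, and $j$ fixes every element of $V_\kappa$. We will use the following result, which is \cite[Theorem 1.6]{Wil22}. The clause $j(\kappa)>\beta$ is justified after Definition 1.3 of that paper.

\begin{theorem}[Wilson]\label{thm:wilson}
WVP holds if and only if for every class $C$ there is a cardinal $\kappa$ with the following property. For every successor ordinal $\beta$ there is $j\colon V\to M$ with critical point $\kappa$ such that
$$
j(\kappa)>\beta,\qquad V_\beta\subseteq M,\qquad j(C\cap V_\beta)\cap V_\beta=C\cap V_\beta. \eqno\qed
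$$
\end{theorem}

\section{Functorial factorisations for classes of morphisms}

The aim of this section is to prove that, under WVP, every lifting pair in a locally presentable category is a functorial weak factorisation system.

\subsection{Towers}
The morphism in the next lemma is the one that Wilson uses in \cite{Wil22} to derive WVP from the condition of Theorem~\ref{thm:wilson}. What we add is that, for a continuous tower, it is a section.

\begin{lemma}\label{lem:section}
Let $j\colon V\to M$ have critical point $\kappa$ and let $\B\in V_\kappa$ be a category. Let $Z$ be a continuous tower in $\Set^\B$ indexed by the ordinals $\le\kappa$, with $Z[\alpha]\in V_\kappa$ for all $\alpha<\kappa$. Write $Z'=j(Z)$, with structure maps $p'$, and suppose that $Z'[\kappa]=Z$. Then $p'_{\kappa+1,\kappa}\colon Z'_{\kappa+1}\to Z_\kappa$ has a section $s$. Moreover, $s\circ e=p'_{j(\kappa),\kappa+1}\circ j(e)$ for every $e\colon X\to Z_\kappa$ with $X\in V_\kappa$.
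\end{lemma}

\begin{proof}
Since $j(\B)=\B$, the diagram $Z'$ is a tower in $\Set^\B$ indexed by the ordinals $\le j(\kappa)$, and $j(\kappa)>\kappa+1$. As $j$ fixes the objects and morphisms of $\B$, elementarity shows that $x\mapsto j(x)$ is a natural transformation $Z_\kappa\to j(Z_\kappa)=Z'_{j(\kappa)}$. Put $s(x)=p'_{j(\kappa),\kappa+1}(j(x))$. For $\alpha<\kappa$ we have
$$
p_{\kappa,\alpha}\,p'_{\kappa+1,\kappa}\,s(x)=p'_{j(\kappa),\alpha}(j(x))=j(p_{\kappa,\alpha}(x))=p_{\kappa,\alpha}(x),
$$
because $j$ fixes $\alpha$ and the elements of $Z_\alpha$. As $Z_\kappa=\lim_{\alpha<\kappa}Z_\alpha$, it follows that $p'_{\kappa+1,\kappa}s$ is the identity. The last claim holds because $j(e(x))=j(e)(x)$ for every element $x$ of $X$.
\end{proof}

\begin{proposition}\label{prop:tower}
Assume WVP. If $Z$ is a continuous tower in a locally presentable category, indexed by all ordinals, then $Z_{\kappa+1}\to Z_\kappa$ has a section for some~$\kappa$.
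\end{proposition}

\begin{proof}
The inclusion of a full reflective subcategory preserves limits, so we may suppose that the category is $\Set^\B$. Let $C$ be the class function $C(\alpha)=(\B,Z[\alpha])$, and take $\kappa$ as in Theorem~\ref{thm:wilson}. Choose a successor ordinal $\beta$ such that $(\alpha,C(\alpha))\in V_\beta$ for all $\alpha\le\kappa+1$, and let $j$ be a corresponding embedding. With $c=C\cap V_\beta$, the function $j(c)$ satisfies $j(c)(\alpha)=C(\alpha)$ for $\alpha\le\kappa+1$.

If $\alpha<\kappa$, then $j(C(\alpha))=j(c)(\alpha)=C(\alpha)$ has rank less than $j(\kappa)$. By elementarity $C(\alpha)$ has rank less than $\kappa$, so $\B$ and $Z[\alpha]$ belong to $V_\kappa$.

Let $Z'=j(Z[\kappa])$. Since $c(\alpha)=(\B,Z[\alpha])$ for all $\alpha\le\kappa$, elementarity gives $j(c)(\alpha)=(\B,Z'[\alpha])$ for all $\alpha\le j(\kappa)$. Taking $\alpha=\kappa+1$, we find that $Z'[\kappa+1]=Z[\kappa+1]$. Lemma~\ref{lem:section} now provides the section.
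\end{proof}

We can now run the formal dual of the small object argument, without any cosmallness assumption.

\begin{proposition}\label{prop:factor}
Assume WVP. Every lifting pair $(\calL,\R)$ in a locally presentable category $\E$ is a weak factorisation system.
\end{proposition}

\begin{proof}
Suppose that $f\colon X\to Y$ has no factorisation. We construct a continuous tower of objects $e_\alpha\colon X\to Z_\alpha$ of $X\downarrow\E$, with $e_0=f$ and with all structure maps in $\R$. At limit ordinals we take limits.

Suppose that $Z[\alpha]$ has been constructed. Since $f=p_{\alpha,0}\,e_\alpha$ and $p_{\alpha,0}\in\R$, the map $e_\alpha$ is not in $\calL$. So there are $r\colon A\to B$ in $\R$ and maps $u\colon X\to A$ and $v\colon Z_\alpha\to B$ with $ru=ve_\alpha$, such that this square has no diagonal. Put
$$
Z_{\alpha+1}=Z_\alpha\times_BA,\qquad e_{\alpha+1}=(e_\alpha,u).
$$
The projection $Z_{\alpha+1}\to Z_\alpha$ is in $\R$. It has no section under $X$, since a section would give a diagonal. The resulting tower in $X\downarrow\E$ contradicts Proposition~\ref{prop:tower}.
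\end{proof}

\subsection{Functoriality}
The height of the tower needed to factor $f$ depends on $f$, so the construction above is not functorial. We therefore filter the arrow category by small subcategories and extend a factorisation from each to the next. The pattern is that of latching and matching objects in Reedy categories \cite[Chapter 15]{Hir03}; compare also \cite{Shu}.

\begin{lemma}\label{lem:chain}
A locally presentable category $\A$ is the union of an increasing chain of small full subcategories $\A_\alpha$, $\alpha\in\Ord$, such that $\A_0=\emptyset$, $\A_\delta=\bigcup_{\alpha<\delta}\A_\alpha$ for limit $\delta$, and $\A_\alpha$ is closed up to isomorphism under finite coproducts and strong quotients for $\alpha>0$. For all $\alpha$ and all objects $k$, $l$ of $\A$, the map
$$
\colim_{(a\to l)\in\A_\alpha\downarrow l}\A(k,a)\longrightarrow\A(k,l)
$$
is injective.
\end{lemma}

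\begin{proof}
To obtain $\A_{\alpha+1}$, add to $\A_\alpha$ the objects of $\A$ that lie in $V_\alpha$. Then add representatives of all finite coproducts and strong quotients, and repeat this $\omega$ times. Each step adds only a set of objects.

Now let $k\to a\to l$ and $k\to a'\to l$ have the same composite, with $a$ and $a'$ in $\A_\alpha$. Factor $a\amalg a'\to l$ as a strong epimorphism followed by a monomorphism $m\to l$, with $m$ in $\A_\alpha$. The two induced maps $k\to m$ are equal because $m\to l$ is monic, so the two given factorisations define the same element of the colimit.
\end{proof}

Fix a lifting pair $(\calL,\R)$ in a locally presentable category $\E$. Let $\A$ be the arrow category of $\E$, with a chain as in Lemma~\ref{lem:chain}. For a functor $F$ to $\E$ or to $\Set$ that is defined at least on $\A_\alpha$, let
$$
\Lambda_\alpha F(k)=\colim_{\A_\alpha\downarrow k}F\qquad\text{and}\qquad\Pi_\alpha F(k)=\lim_{k\downarrow\A_\alpha}F\qquad(k\in\A)
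$$
be the left and right Kan extensions of $F|\A_\alpha$ to $\A$. Both agree with $F$ on $\A_\alpha$. By transitivity of Kan extensions, $\Lambda_{\alpha+1}\Lambda_\alpha F\cong\Lambda_\alpha F$. For a limit ordinal $\delta$ we have $\Lambda_\delta F=\colim_{\alpha<\delta}\Lambda_\alpha F$ and $\Pi_\delta F=\lim_{\alpha<\delta}\Pi_\alpha F$.

\begin{definition}\label{def:Lalpha}
The class $\calL_\alpha$ consists of the morphisms $u$ of $\E^{\A_{\alpha+1}}$ such that $u(a)$ is an isomorphism for all $a\in\A_\alpha$ and $\Lambda_{\alpha+1}u(k)\in\calL$ for all $k\in\A$.
\end{definition}

The functors $F\mapsto F(a)$ and $F\mapsto\Lambda_{\alpha+1}F(k)$ are left adjoints, so $\calL_\alpha$ is a left class.

\begin{lemma}\label{lem:matching}
If $F\to G$ belongs to $\calL_\alpha^\pitchfork$, then for every $k\in\A$ the map
$$
\Pi_{\alpha+1}F(k)\longrightarrow\Pi_{\alpha+1}G(k)\times_{\Pi_\alpha G(k)}\Pi_\alpha F(k)
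$$
belongs to $\R$.
\end{lemma}

\begin{proof}
Let $h=\A(k,-)$, and let $\pi\colon P\to Q$ be the restriction of $\Lambda_\alpha h\to h$ to $\A_{\alpha+1}$. For an object $E$ of $\E$, write $P\cdot E$ for the objectwise copower. Maps $Q\cdot E\to F$ correspond to maps $E\to\Pi_{\alpha+1}F(k)$. Since $P$ is a left Kan extension from $\A_\alpha$, maps $P\cdot E\to F$ correspond to maps $E\to\Pi_\alpha F(k)$. By adjunction, it is thus enough to show that the pushout-product $\pi\square i$ lies in $\calL_\alpha$ for every $i\in\calL$.

On $\A_\alpha$ the map $\pi$ is invertible, and hence so is $\pi\square i$. For $l\in\A$, the map $\Lambda_{\alpha+1}(\pi\square i)(l)$ is the pushout-product of $i$ with the map of sets
$$
\Lambda_\alpha h(l)\longrightarrow\Lambda_{\alpha+1}h(l).
$$
This map is injective, because its composite to $\A(k,l)$ is injective by Lemma~\ref{lem:chain}. So $\Lambda_{\alpha+1}(\pi\square i)(l)$ is a pushout of a coproduct of copies of $i$, and lies in $\calL$.
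\end{proof}

\begin{proposition}\label{prop:functorial}
If $(\calL_\alpha,\calL_\alpha^\pitchfork)$ is a weak factorisation system for every $\alpha$, then $(\calL,\R)$ is a functorial weak factorisation system.
\end{proposition}

\begin{proof}
Let $X,Y\colon\A\to\E$ be the domain and codomain functors. We factor the canonical transformation $X\to Y$ as $X\to Z\to Y$ on each $\A_\alpha$ in turn, taking unions at limit ordinals. Given the factorisation on $\A_\alpha$, define functors on $\A$ by
$$
L_\alpha=X\amalg_{\Lambda_\alpha X}\Lambda_\alpha Z\qquad\text{and}\qquad M_\alpha=Y\times_{\Pi_\alpha Y}\Pi_\alpha Z.
$$
There are maps $X\to L_\alpha\to Y$, which restrict on $\A_\alpha$ to the given factorisation. Factor the restriction of $L_\alpha\to Y$ to $\A_{\alpha+1}$ as a map $u_\alpha\in\calL_\alpha$ followed by a map $q_\alpha\in\calL_\alpha^\pitchfork$. Since $u_\alpha$ is invertible on $\A_\alpha$, we can replace the middle functor by an isomorphic one so that the new factorisation extends the old one. This defines $Z$ on $\A_{\alpha+1}$, and so eventually on all of $\A$.

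Let $k\in\A_\beta$. We have $L_0(k)=X(k)$ and $L_\beta(k)=Z(k)$, and the sequence $L_\alpha(k)$ is continuous at limit ordinals. From
$$
\Lambda_{\alpha+1}L_\alpha\cong\Lambda_{\alpha+1}X\amalg_{\Lambda_\alpha X}\Lambda_\alpha Z
$$
we obtain $L_\alpha\cong X\amalg_{\Lambda_{\alpha+1}X}\Lambda_{\alpha+1}L_\alpha$. Hence $L_\alpha\to L_{\alpha+1}$ is a pushout of the map $\Lambda_{\alpha+1}u_\alpha\colon\Lambda_{\alpha+1}L_\alpha\to\Lambda_{\alpha+1}Z$, which is objectwise in $\calL$. Therefore $X(k)\to Z(k)$ is a transfinite composite of maps in $\calL$, and so lies in $\calL$.

Similarly, the objects $M_\alpha(k)$ form a continuous tower with $M_0(k)=Y(k)$ and $M_\beta(k)=Z(k)$. The map $M_{\alpha+1}(k)\to M_\alpha(k)$ is a pullback of the map that Lemma~\ref{lem:matching} associates to $q_\alpha$, so it lies in $\R$. Hence $Z(k)\to Y(k)$ lies in $\R$.
\end{proof}

\begin{theorem}\label{thm:wfs}
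Assume WVP. Every lifting pair in a locally presentable category is a functorial weak factorisation system. In particular this applies to $({}^\pitchfork(\M^\pitchfork),\M^\pitchfork)$ and to $({}^\pitchfork\M,({}^\pitchfork\M)^\pitchfork)$, for every class $\M$ of morphisms.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:factor} in each of the locally presentable categories $\E^{\A_{\alpha+1}}$, and then use Proposition~\ref{prop:functorial}.
\end{proof}

\section{Left and right Bousfield localisations for classes}

We now turn the factorisations of Section 2 into model structures, first on a single model category and then along a Quillen bifunctor.

\subsection{Left and right Bousfield localisation}
Let $\E$ be a model category with homotopy function complexes $\map_\E(-,-)$ \cite[Chapter 17]{Hir03}. Given a class $\Z$ of objects, let $\W(\Z)$ be the class of maps $g$ such that $\map_\E(g,Z)$ is a weak equivalence for all $Z\in\Z$. Let $\overline\Z$ be the class of all fibrant objects $Z$ such that $\map_\E(g,Z)$ is a weak equivalence for all $g\in\W(\Z)$. Then $\W(\overline\Z)=\W(\Z)$.

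For a class $\T$ of maps, an object $Z$ is \emph{$\T$-local} if it is fibrant and $\map_\E(f,Z)$ is a weak equivalence for all $f\in\T$. If $\Z$ is the class of these objects, then $\overline\Z=\Z$, and the maps in $\W(\Z)$ are the \emph{$\T$-local equivalences}. The \emph{left Bousfield localisation} $L_\T\E$ is a model structure with the cofibrations of $\E$, with these weak equivalences and with the $\T$-local objects as fibrant objects.

For a class $\K$ of objects, the classes $\W(\K)$ and $\overline\K$ formed in $\E^{op}$ are the \emph{$\K$-colocal equivalences} and the \emph{$\K$-colocal objects}. The \emph{right Bousfield localisation} $C_\K\E$ is a model structure with the fibrations of $\E$, with these weak equivalences and with these cofibrant objects.

For each $Z\in\overline\Z$ choose a simplicial frame $\widehat Z$. This is a Reedy fibrant simplicial object with $\widehat Z_0=Z$ in which all structure maps are weak equivalences. Let $\M(\Z)$ be the class of all the matching maps $\widehat Z_n\to M_n\widehat Z$, for $n\ge0$. The following lemma is a variant of \cite[Proposition 13.2.1 and Section 17.8]{Hir03}.

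\begin{lemma}\label{lem:lifting}
Let $i\colon A\to B$ be a cofibration, and suppose that $A$ is cofibrant or that $\E$ is left proper. Then $i\in\W(\Z)$ if and only if $i\in{}^\pitchfork\M(\Z)$.
\end{lemma}

\begin{proof}
For any cofibration $i$, the map $\E(B,\widehat Z)\to\E(A,\widehat Z)$ is a Kan fibration \cite[Section 16.5]{Hir03}. By adjunction it is a trivial fibration precisely when $i$ lifts against the matching maps of $\widehat Z$. If $A$ is cofibrant, it is the induced map of homotopy function complexes, which settles that case.

In general, a vertex $A\to Z$ makes $\widehat Z$ into a simplicial frame in $A\downarrow\E$, where $B$ is cofibrant. The fibre over this vertex is then $\map_{A\downarrow\E}(B,Z)$. So $i\in{}^\pitchfork\M(\Z)$ if and only if
\begin{equation}\label{eq:star}
\map_{A\downarrow\E}(B,Z)\simeq *\quad\text{for every map $A\to Z$ with $Z\in\overline\Z$.}
\end{equation}

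Now let $\E$ be left proper. Take a cofibrant approximation $q\colon\tilde A\to A$, and factor $iq$ as a cofibration $\tilde\imath\colon\tilde A\to\tilde B$ followed by a weak equivalence. By left properness, $A\amalg_{\tilde A}\tilde B\to B$ is a weak equivalence and
$$
q_!\colon\tilde A\downarrow\E\rightleftarrows A\downarrow\E\colon q^*
$$
is a Quillen equivalence \cite[Proposition 2.7]{Rez}. Hence $\map_{A\downarrow\E}(B,Z)$ is weakly equivalent to $\map_{\tilde A\downarrow\E}(\tilde B,q^*Z)$ for fibrant $Z$, and every object of $\tilde A\downarrow\E$ is weakly equivalent to some such $q^*Z$. The class $\overline\Z$ is invariant under weak equivalences of fibrant objects, so \eqref{eq:star} holds for $i$ if and only if it holds for $\tilde\imath$. By the first case this means that $\tilde\imath\in\W(\Z)$, or equivalently that $i\in\W(\Z)$.
\end{proof}

\begin{proposition}\label{prop:model}
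Let $\E$ be left proper. The cofibrations in $\W(\Z)$ form a left class $\calL$. If $(\calL,\calL^\pitchfork)$ is a functorial weak factorisation system, then there is a model structure on $\E$ with the same cofibrations, with weak equivalences $\W(\Z)$ and with fibrant objects $\overline\Z$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:lifting}. The class $\W=\W(\Z)$ contains the weak equivalences, is closed under retracts and has the 2-out-of-3 property. Taking $\calL^\pitchfork$ as the fibrations, the model category axioms follow once we know that $\calL^\pitchfork\cap\W$ is the class of trivial fibrations of $\E$. It clearly contains them. Conversely, factor $p\in\calL^\pitchfork\cap\W$ as a cofibration $i$ followed by a trivial fibration $q$. Then $i\in\calL$ by 2-out-of-3, so $i$ lifts against $p$, and $p$ is a retract of $q$.

Call the new model category $\E'$. If $Z\in\overline\Z$, then $Z\to *$ belongs to $\M(\Z)$, so $Z$ is fibrant in $\E'$. Conversely, let $Z$ be fibrant in $\E'$. The identity $\E\to\E'$ is left Quillen, so $Z$ is fibrant in $\E$ and $\map_\E(-,Z)\simeq\map_{\E'}(-,Z)$ \cite[Proposition 17.4.16]{Hir03}. This functor takes $\W$ to weak equivalences, so $Z\in\overline\Z$.
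\end{proof}

\begin{theorem}\label{thm:bousfield}
Assume WVP, and let $\E$ be a locally presentable model category.
\begin{itemize}
\item[{\rm (i)}] If $\E$ is left proper, then $L_\T\E$ exists for every class $\T$ of morphisms.
\item[{\rm (ii)}] If $\E$ is right proper, then $C_\K\E$ exists for every class $\K$ of objects.
\end{itemize}
In both cases the factorisations are functorial.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:wfs}, every lifting pair in $\E$ is a functorial weak factorisation system. This property is self-dual, so $\E^{op}$ has it too. Apply Proposition~\ref{prop:model} to the $\T$-local objects of $\E$ for (i), and to the class $\K$ in $\E^{op}$ for (ii).
\end{proof}

\begin{rmk}
Without properness we still obtain a left semi-model structure, as Batanin and White do for sets of maps in \cite{BaWh}. Let $\calL$ be the class of cofibrations in ${}^\pitchfork\M(\Z)$, and take $\calL^\pitchfork$ as the fibrations. By Lemma~\ref{lem:lifting} and Theorem~\ref{thm:wfs}, the lifting and factorisation axioms for trivial cofibrations hold when the domain is cofibrant. It remains to see that a map $p\colon X\to Y$ in $\calL^\pitchfork\cap\W(\Z)$ is a trivial fibration of $\E$. It is a fibration, because $\calL$ contains the trivial cofibrations. Take a cofibrant approximation $q\colon\tilde X\to X$ and write $pq=ri$, with $i$ a cofibration and $r$ a weak equivalence. Then $i\in\calL$, so there is a map $h$ with $hi=q$ and $ph=r$. By the 2-out-of-6 property, $p$ is a weak equivalence. Colocalisations are dual.
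\end{rmk}

\subsection{Localising along a Quillen bifunctor}
Let $(\otimes,\Hom_r,\Hom_l)$ be a Quillen adjunction of two variables from $\C\times\D$ to $\E$ \cite[Definition 4.2.1]{Hov99}. Let $\calS$ be a class of morphisms and $\K$ a class of objects of $\C$. As in \cite[Remark 2.11]{GR}, we replace them up to weak equivalence so that $\calS$ consists of cofibrations between cofibrant objects and $\K$ consists of cofibrant objects. We write $\D^c$ for the class of cofibrant objects of $\D$.

\begin{definition}
The \emph{$\calS$-local model structure} $L_\calS\E$ is the left Bousfield localisation of $\E$ at the class $\calS\otimes\D^c$. The \emph{$\K$-colocal model structure} $C_\K\E$ is the right Bousfield localisation of $\E$ at the class $\K\otimes\D^c$.
\end{definition}

\begin{theorem}\label{thm:main}
Assume WVP. Let $\C$ and $\D$ be arbitrary model categories, let $\E$ be a locally presentable model category, and let $\otimes$, $\calS$ and $\K$ be as above.
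\begin{itemize}
\item[{\rm (i)}] If $\E$ is left proper, then $L_\calS\E$ exists and has functorial factorisations. For a fibrant object $Z$ of $\E$, these conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $Z$ is fibrant in $L_\calS\E$.
\item[{\rm (b)}] $\Hom_r(D,Z)$ is $\calS$-local for all $D\in\D^c$.
\item[{\rm (c)}] $\Hom_l(f,Z)$ is a weak equivalence in $\D$ for all $f\in\calS$.
\end{itemize}
\item[{\rm (ii)}] If $\E$ is right proper, then $C_\K\E$ exists and has functorial factorisations. For a map $h$ of $\E$ with fibrant approximation $\hat h$, these conditions are equivalent:
\begin{itemize}
\item[{\rm (a)}] $h$ is a weak equivalence in $C_\K\E$.
\item[{\rm (b)}] $\Hom_r(D,\hat h)$ is a $\K$-colocal equivalence for all $D\in\D^c$.
\item[{\rm (c)}] $\Hom_l(K,\hat h)$ is a weak equivalence in $\D$ for all $K\in\K$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
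Existence is given by Theorem~\ref{thm:bousfield}. For the rest we argue as in \cite[Theorem 2.14]{GR}. If $A$ and $D$ are cofibrant and $Z$ is fibrant, the Quillen pairs determined by $D$ and by $A$ give weak equivalences
$$
\map_\C(A,\Hom_r(D,Z))\simeq\map_\E(A\otimes D,Z)\simeq\map_\D(D,\Hom_l(A,Z)),
$$
natural in $A$ and $Z$ \cite[Proposition 17.4.16]{Hir03}. The first shows that (a) and (b) are equivalent in both parts. The second shows that (a) and (c) are equivalent, since a map $g$ of $\D$ is a weak equivalence if and only if $\map_\D(D,g)$ is one for all $D\in\D^c$ \cite[Theorem 17.7.7]{Hir03}.
\end{proof}

In the situation of \cite{GR}, the conditions (c) show that these are the model structures constructed there, and no large cardinals are needed. The universal property of \cite[Propositions 2.17 and 2.22]{GR} also extends to classes.

\begin{proposition}
Assume WVP, and let $\C$ and $\E$ be left proper and locally presentable. Then $\otimes\colon L_\calS\C\times\D\to L_\calS\E$ is a left Quillen bifunctor. If $F\colon\E\to\E'$ is a left Quillen functor such that $F\circ\otimes\colon L_\calS\C\times\D\to\E'$ is a left Quillen bifunctor, then $F\colon L_\calS\E\to\E'$ is left Quillen.
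\end{proposition}

\begin{proof}
A fibration between local objects is a fibration in the localised model structure \cite[Proposition 3.3.16]{Hir03}. Localisation preserves the trivial fibrations and does not add fibrations. So by \cite[Proposition 2.8]{GR} it is enough to show that
$$
\Hom_r(D',Z)\longrightarrow\Hom_r(D',Z')\times_{\Hom_r(D,Z')}\Hom_r(D,Z)
$$
is a fibration in $L_\calS\C$ when $D\to D'$ is a cofibration between cofibrant objects and $Z\to Z'$ is a fibration between fibrant objects of $L_\calS\E$. It is a fibration in $\C$, and its source is $\calS$-local by Theorem~\ref{thm:main}. Its target is a pullback of fibrations between $\calS$-local objects, so it is $\calS$-local too. This proves the first claim.

For the second, $F$ takes $\calS\otimes\D^c$ to weak equivalences, so its right adjoint takes fibrant objects to fibrant objects of $L_\calS\E$. The right adjoint therefore preserves fibrations between fibrant objects, as well as trivial fibrations. By \cite[Proposition 8.5.4]{Hir03} it is right Quillen.
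\end{proof}

\subsection{Necessity of the weak Vop\v{e}nka principle}
A single configuration of graphs will obstruct both kinds of localisation.

\begin{lemma}\label{lem:graphs}
If WVP fails, there are graphs $O$, $U$, $T$, $K_\beta$ and $Z_\alpha$, for $\alpha,\beta\in\Ord$, and maps $t_\beta\colon T\to K_\beta$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] Each $K_\beta$ and each $Z_\alpha$ has exactly one map from $O$ and exactly one map to~$U$.
\item[{\rm (ii)}] There is exactly one map $k_{\beta,\alpha}\colon K_\beta\to Z_\alpha$, for all $\alpha$ and $\beta$.
\item[{\rm (iii)}] If $\beta<\gamma$, then $k_{\beta,\gamma}t_\beta\ne k_{\gamma,\gamma}t_\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
By Section~\ref{sec:lp} it suffices to find such objects in the locally presentable category of sets with three unary and two binary relations. Let $O$ and $U$ be its initial and terminal objects.

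For graphs $A$ and $B$, let $[A,B]$ be the disjoint union of $A$, $B$ and one further point. The unary relations are these three parts. The first binary relation consists of the edges of $A$ and $B$, and the second consists of all pairs. A map $[A,B]\to[A',B']$ is the same as a pair of maps $A\to A'$ and $B\to B'$. A map from $[A,B]$ to a disjoint union lands in exactly one summand.

Since WVP fails, so does VP. Hence there are full embeddings $\alpha\mapsto X_\alpha$ of $\Ord^{op}$ and $\alpha\mapsto Y_\alpha$ of $\Ord$ into $\Gra$. With $1$ the terminal graph, put
$$
T=[\emptyset,\emptyset],\qquad K_\beta=[X_\beta,Y_{\beta+1}],\qquad Z_\alpha=[X_\alpha,1]\amalg[1,Y_\alpha],
$$
and let $t_\beta$ be the unique map $T\to K_\beta$. If $\beta\ge\alpha$, then $K_\beta$ has one map to the first summand of $Z_\alpha$ and none to the second. If $\beta<\alpha$, it has one map to the second and none to the first. This gives (ii) and (iii).
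\end{proof}

We transport this configuration with a theorem of Prze\'zdziecki \cite{Prz14}: there is a functor $G$ from graphs to abelian groups which induces natural isomorphisms
$$
\mathbb Z[\Gra(X,Y)]\cong\Hom(GX,GY).
$$
His embeddings were applied to localisations in \cite{Prz14,CG}, and our contribution to the next theorem is the statement about colocalisations.

\begin{theorem}\label{thm:necessity}
Let $\E$ be the model category of pointed simplicial sets, of symmetric spectra, or of chain complexes of abelian groups with the quasi-isomorphisms. If WVP fails, there are a class $\K$ of objects and a class $\T$ of morphisms of $\E$ for which neither $C_\K\E$ nor $L_\T\E$ exists, even with non-functorial factorisations.
\end{theorem}

\begin{proof}
For a graph $X$, let $\Phi X$ be the Eilenberg--Mac Lane space $K(GX,1)$, the Eilenberg--Mac Lane spectrum of $GX$, or $GX$ placed in degree zero, respectively. In each case $\map_\E(\Phi X,\Phi Y)$ is homotopy discrete, and its set of components is naturally $\mathbb Z[\Gra(X,Y)]$. In particular $\Phi\colon\Gra\to\Ho(\E)$ is faithful. We use the graphs of Lemma~\ref{lem:graphs}.

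Let $\K=\{\Phi K_\beta\}$. By (i) and (ii), every map $\Phi Z_\alpha\to\Phi U$ is a $\K$-colocal equivalence. If $C_\K\E$ exists, there is a $\K$-colocal equivalence $N\to\Phi U$ with $N$ colocal. So in $\Ho(\E)$ there are maps
$$
a_\beta\colon\Phi K_\beta\longrightarrow N\qquad\text{and}\qquad b_\alpha\colon N\longrightarrow\Phi Z_\alpha
$$
over $\Phi U$. There is only one map $\Phi K_\beta\to\Phi Z_\alpha$ over $\Phi U$, so $b_\alpha a_\beta=\Phi k_{\beta,\alpha}$.

Similarly, let $\T=\{\Phi O\to\Phi K_\beta\}$. By (i) and (ii), a fibrant approximation of $\Phi Z_\alpha$ is $\T$-local. If $L_\T\E$ exists, there is a $\T$-local equivalence $\Phi O\to N$ with $N$ local. We obtain maps $a_\beta$ and $b_\alpha$ as above, this time under $\Phi O$, and again $b_\alpha a_\beta=\Phi k_{\beta,\alpha}$.

In either case the maps $a_\beta\circ\Phi t_\beta\colon\Phi T\to N$ are pairwise distinct. Indeed, for $\beta<\gamma$ they are distinguished by composition with $b_\gamma$, by (iii). This is impossible, since the maps $\Phi T\to N$ in $\Ho(\E)$ form a set.
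\end{proof}

\begin{corollary}\label{cor:equiv}
Each of the following statements is equivalent to WVP.
\begin{itemize}
\item[{\rm (i)}] Every lifting pair in a locally presentable category is a functorial weak factorisation system.
\item[{\rm (ii)}] $L_\calS\E$ exists for every left Quillen bifunctor $\C\times\D\to\E$ with $\E$ left proper and locally presentable, and every class $\calS$.
\item[{\rm (iii)}] $C_\K\E$ exists for every left Quillen bifunctor $\C\times\D\to\E$ with $\E$ right proper and locally presentable, and every class $\K$.
\item[{\rm (iv)}] $\sset_*$ has a left Bousfield localisation at every class of maps.
\item[{\rm (v)}] $\sset_*$ has a right Bousfield localisation at every class of objects.
\end{itemize}
\end{corollary}

\begin{proof}
WVP implies (i) by Theorem~\ref{thm:wfs}, and (i) implies (ii) and (iii) by Proposition~\ref{prop:model}. Localising along the simplicial action $\sset_*\times\sset\to\sset_*$ is ordinary Bousfield localisation, so (ii) implies (iv) and (iii) implies (v). Each of (iv) and (v) implies WVP by Theorem~\ref{thm:necessity}.
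\end{proof}

\subsection{Examples}
We assume WVP throughout this subsection.

\subsubsection{Enriched localisations}
Let $\mathcal V$ be any monoidal model category, and let $\E$ be a locally presentable $\mathcal V$-model category. Applied to the action $\E\times\mathcal V\to\E$, Theorem~\ref{thm:main} gives the enriched left Bousfield localisation of \cite{Bar10} at every class of maps if $\E$ is left proper. It gives the enriched right Bousfield localisation at every class of objects if $\E$ is right proper.

\subsubsection{Chain homotopy equivalences}
Chain complexes of abelian groups carry a model structure whose weak equivalences are the chain homotopy equivalences, and it is not cofibrantly generated \cite{CH}. All its objects are fibrant and cofibrant, so it is proper. It therefore has left and right Bousfield localisations at all classes.

\subsubsection{Cotorsion pairs}
Every cotorsion pair $(\mathcal F,\mathcal G)$ of modules over any ring $R$ is complete. Let $\M$ be the class of epimorphisms with kernel in $\mathcal G$. The class ${}^\pitchfork\M$ contains the monomorphisms with cokernel in $\mathcal F$ \cite[Section 4]{Hov02}. For a module $N$, Proposition~\ref{prop:factor} gives $p\colon F\to N$ in $({}^\pitchfork\M)^\pitchfork$ with $0\to F$ in ${}^\pitchfork\M$. The latter condition says that $F\in\mathcal F$. Lifting against $0\to R$ shows that $p$ is onto. The pullback $\ker p\to0$ of $p$ lifts against all monomorphisms with cokernel in $\mathcal F$, so $\Ext^1(\mathcal F,\ker p)=0$. Thus special precovers exist, and completeness follows from Salce's lemma \cite{Sal}. Completeness can consistently fail for $R=\mathbb Z$ \cite{ES}, and Cox \cite{Cox} proved it consistent for abelian groups, relative to VP.

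\section{Cohomological localisations of simplicial sets}

When a lifting pair is cogenerated by a set, Lemma~\ref{lem:section} can be applied with much less than WVP. A cardinal $\kappa$ is \emph{$(\kappa+2)$-strong} if it is the critical point of some $j\colon V\to M$ with $V_{\kappa+2}\subseteq M$. Below a strong cardinal $\lambda$ there are unboundedly many such cardinals, and they retain the property in $V_\lambda$; see \cite[Section 26]{Kan} for background. So the hypothesis of this section has strictly lower consistency strength than one strong cardinal.

\begin{proposition}\label{prop:setcogen}
Assume that there are arbitrarily large cardinals $\kappa$ that are $(\kappa+2)$-strong. For every small category $\B$ and every set $\M$ of morphisms of $\Set^\B$, the pair $({}^\pitchfork\M,({}^\pitchfork\M)^\pitchfork)$ is a weak factorisation system.
\end{proposition}

\begin{proof}
Given $f\colon X\to Y$, choose $\kappa$ and $j$ as above with $\B,\M,f\in V_\kappa$. Define a continuous tower of objects $e_\alpha\colon X\to Z_\alpha$, for $\alpha\le\kappa$, starting from $e_0=f$. Let $Z_{\alpha+1}$ be the product over $Z_\alpha$ of the pullbacks $Z_\alpha\times_BA$, one for each commutative square $(u,v)$ from $e_\alpha$ to a map $m\colon A\to B$ in $\M$. We use the standard constructions of limits of sets, so that the tower is definable from $\B$, $\M$ and $f$. The map $Z_\kappa\to Y$ lies in $({}^\pitchfork\M)^\pitchfork$, and we claim that $e_\kappa\in{}^\pitchfork\M$.

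As $\kappa$ is inaccessible, $Z[\alpha]\in V_\kappa$ for $\alpha<\kappa$. The tower $Z'=j(Z)$, with its maps $e'_\alpha$, satisfies the same recursion in $M$, and it agrees with $Z$ below $\kappa$. The elements of $Z_\kappa(b)$ are $\kappa$-sequences in $V_\kappa$, hence subsets of $V_\kappa$, so they all lie in $M$. Therefore $Z'[\kappa]=Z$ and $e'_\kappa=e_\kappa$. Lemma~\ref{lem:section} gives a section $s$ of $p'_{\kappa+1,\kappa}$ with $se_\kappa=e'_{\kappa+1}$.

Let $(u,v)$ be a square from $e_\kappa$ to $m\colon A\to B$ in $\M$. Then $u\in V_\kappa$, and $v$ can be recovered from the set
$$
\bigl\{\{(b,v_b(x))\}\times x\mid b\in\B,\ x\in Z_\kappa(b)\bigr\}\in V_{\kappa+2}.
$$
So the square belongs to $M$, and it indexes one of the factors of $Z'_{\kappa+1}$. Projection gives $h\colon Z'_{\kappa+1}\to A$ with $he'_{\kappa+1}=u$ and $mh=vp'_{\kappa+1,\kappa}$. Then $hs$ is a diagonal for the square.
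\end{proof}

\begin{theorem}
Assume that there are arbitrarily large cardinals $\kappa$ that are $(\kappa+2)$-strong. For every spectrum $E$, there is a model structure on $\sset$ with functorial factorisations whose cofibrations are the monomorphisms and whose weak equivalences are the $E^*$-isomorphisms.
\end{theorem}

\begin{proof}
Let $\Z$ be the set of spaces of an $\Omega$-spectrum of Kan complexes representing $E$, so that $\W(\Z)$ is the class of $E^*$-isomorphisms. Let $\calL$ be the class of monomorphisms in $\W(\Z)$. By Propositions~\ref{prop:model}, \ref{prop:functorial} and~\ref{prop:setcogen}, it suffices to show that each class $\calL_\alpha$ of Definition~\ref{def:Lalpha} is of the form ${}^\pitchfork\M$ for a set $\M$ of morphisms of $\Set^{\A_{\alpha+1}\times\Delta^{op}}$.

Filtered colimits of simplicial sets preserve monomorphisms and are homotopy colimits, so $\calL$ is closed under filtered colimits in the arrow category. The categories $\A_{\alpha+1}\downarrow k$ are filtered, because $\A_{\alpha+1}$ is closed under finite colimits. Hence $u\in\calL_\alpha$ if and only if $u(a)$ lies in $\calL$ for all $a\in\A_{\alpha+1}$ and is invertible for all $a\in\A_\alpha$.

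A map of sets is injective if and only if it lifts against $\{0,1\}\to\{0\}$, and surjective if and only if it lifts against $\{0\}\to\{0,1\}$. A monomorphism $i$ of simplicial sets lies in $\W(\Z)$ if and only if each $\Map(i,Z)$ is a trivial fibration, that is, if and only if $i$ lifts against the maps $Z^{\Delta[n]}\to Z^{\partial\Delta[n]}$ for $Z\in\Z$ and $n\ge0$. The images of these maps under the right adjoints of the relevant evaluation functors form the required set $\M$.
\end{proof}

\end{document}
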